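\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\def\d{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\LL}{\mathbb L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\WK}{\mathrm{WK}}
\newcommand{\PST}{\mathrm{PST}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Rigidity of the open KdV and the open Virasoro equations]{Rigidity of the open KdV and the open Virasoro equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Buryak proved that the open KdV and the open Virasoro equations are equivalent when the closed potential is the Witten--Kontsevich series and a certain initial condition holds. We study these equations with an unknown closed potential and without initial conditions. We prove that three of them already determine the total potential and imply all the open Virasoro equations: the string equation, any one Virasoro equation of positive index, and any one open KdV equation. A subsystem that contains no such triple does not determine the total potential. We also find all closed potentials for which the open KdV equations and a single open Virasoro equation of positive index have a common non-degenerate solution.
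\end{abstract}

\maketitle

\section{Introduction}

Let $F^\WK(t_0,t_1,\ldots;u)$ be the generating series of the intersection numbers of psi-classes on the moduli spaces of stable curves, in which genus $g$ has weight $u^{2g-2}$. According to E.~Witten's conjecture~\cite{Wit91}, proved by M.~Kontsevich~\cite{Kon92}, the exponential of this series is a tau-function of the KdV hierarchy. The Virasoro equations give a second description of the same series~\cite{DVV91}.

R.~Pandharipande, J.~Solomon and R.~Tessler~\cite{PST14} proposed analogs of both descriptions for Riemann surfaces with boundary. Their open KdV and open Virasoro equations involve a closed potential~$F^c$ and an open potential~$F^o$. A.~Buryak~\cite{Bur15} proved that the two systems are equivalent. His theorem assumes that $F^c=F^\WK$ and that $F^o$ satisfies a specific initial condition.

The purpose of this paper is to describe the relation between the two systems without these assumptions. It turns out that the assumptions are consequences of the equations, and that a very small part of the equations determines the sum $F^c+F^o$.

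\subsection{Closed potentials and the Virasoro operators}

We fix an algebraically closed field~$K$ of characteristic zero and a non-zero element $u\in K$. To treat $u$ as a variable, take the algebraic closure of $\mathbb C(u)$. Let $R:=K[[t_0,t_1,\ldots]]$. From now on, $F^c\in R$ and $F^o\in R[[s]]$ are \emph{arbitrary} series without constant term. In the introduction, the subscripts $n$ and $s$ of a potential denote the derivatives by $t_n$ and~$s$.

For $m\ge-1$ let
\begin{multline*}
L_m:=\sum_{i\ge 0}\frac{(2i+2m+1)!!}{2^{m+1}(2i-1)!!}(t_i-\delta_{i,1})\frac{\d}{\d t_{i+m}}+\frac{u^2}{2}\sum_{i+j=m-1}\frac{(2i+1)!!(2j+1)!!}{2^{m+1}}\frac{\d^2}{\d t_i\d t_j}\\
+\delta_{m,-1}\frac{t_0^2}{2u^2}+\frac{\delta_{m,0}}{16},
\end{multline*}
where $\d/\d t_{-1}:=0$. We have $L_m\exp(F^\WK)=0$ for all $m$. We normalize the KdV hierarchy so that its first equation is $w_1=u^2(ww_0+\frac1{12}w_{0,0,0})$, where $w=F^c_{0,0}$; see Section~\ref{subsection:tau}. Put
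$$
\cT_m(u):=\left\{F\ \middle|\ e^F\text{ is a KdV tau-function and }L_me^F=c\,e^F\text{ for some }c\in K\right\}.
$$

\subsection{Open KdV and open Virasoro equations}

The $n$-th open KdV equation, $n\ge1$, is
\begin{gather}\label{eq:open kdv}
\frac{2n+1}{2}F^o_n=uF^o_sF^o_{n-1}+uF^o_{s,n-1}+\frac{u^2}{2}F^o_0F^c_{0,n-1}-\frac{u^2}{4}F^c_{0,0,n-1}.
\end{gather}
The $m$-th open Virasoro equation, $m\ge-1$, is
\begin{gather}\label{eq:open virasoro}
\cL_m\exp(F^c+F^o)=0,\qquad \cL_m:=L_m+u^ms\,\d_s^{m+1}+\frac{3m+3}{4}u^m\d_s^m.
\end{gather}
For $m=-1$ it is the string equation. We have $[\cL_m,\cL_n]=(m-n)\cL_{m+n}$.

The results of~\cite{Bur15} are as follows. For $F^c=F^\WK$ the system~\eqref{eq:open kdv} has a unique solution with
\begin{gather}\label{eq:initial}
F^o|_{t_{\ge1}=0}=u^{-1}\left(\frac{s^3}{6}+t_0s\right).
\end{gather}
This solution, which we denote by $F^\PST$, satisfies all the equations~\eqref{eq:open virasoro} and also the equation
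\begin{gather}\label{eq:burgers}
F^o_s=u\left(\tfrac12(F^o_0)^2+\tfrac12F^o_{0,0}+F^c_{0,0}\right).
\end{gather}
It was identified with the generating series of the open intersection numbers in~\cite{BT17}.

\subsection{Main results}

We begin with the exact condition for the solvability of the open KdV equations.

\begin{theorem}\label{theorem:existence}
For a series $F^c$ the following are equivalent.\\
(a) The system~\eqref{eq:open kdv} has a solution with $F^o_{0,s}\ne0$.\\
(b) The system~\eqref{eq:open kdv} has a unique solution for every initial value $F^o|_{t_{\ge1}=0}$.\\
(c) For all $n,m\ge1$ we have
\begin{gather}\label{eq:universal}
(2n+1)F^c_{0,n,m-1}-(2m+1)F^c_{0,n-1,m}=u^2\left(F^c_{0,n-1}F^c_{0,0,m-1}-F^c_{0,m-1}F^c_{0,0,n-1}\right).
\end{gather}
\end{theorem}

System~\eqref{eq:universal} is a form of the universal hierarchy of L.~Mart\'inez Alonso and A.~Shabat~\cite{MS02,MS04}, and KdV is only one of its many reductions. Our second result says that one open Virasoro equation selects this reduction.

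We call $F^o$, and also $\phi=e^{F^o}$, \emph{non-degenerate} if the series $\d_s^j\phi$ and $\d_s^j\d_{t_0}\phi$, $j\ge0$, are linearly independent over~$R$. Condition~\eqref{eq:initial} implies non-degeneracy.

\begin{theorem}\label{theorem:one}
Let $m\ge1$. Consider the system formed by the open KdV equations and the single equation $\cL_m\exp(F^c+F^o)=0$.\\
1. For a given $F^c$, the system has a non-degenerate solution $F^o$ if and only if
$$
F^c\in\cT_m(u),\qquad\text{or}\qquad m=1\ \text{ and }\ \tfrac12F^c\in\cT_1(\sqrt2\,u).
$$
2. The only pair $(F^c,F^o)$ that satisfies the system and condition~\eqref{eq:initial} is $(F^\WK,F^\PST)$.
\end{theorem}

The exceptional family for $m=1$ contains $2F^\WK(t;\sqrt2\,u)$, which does not lie in $\cT_1(u)$. Non-degeneracy cannot be omitted: the pair $F^c=-F^o=\log\cosh t_0$ solves the system for all $m\ge1$, and this $F^c$ belongs to neither family.

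Our main theorem needs neither an initial condition nor non-degeneracy.

\begin{theorem}\label{theorem:main}
Let $I\subset\mathbb Z_{\ge1}$ and $J\subset\mathbb Z_{\ge-1}$. Consider the equations~\eqref{eq:open kdv} with $n\in I$ and the equations~\eqref{eq:open virasoro} with $m\in J$ as a system for the pair $(F^c,F^o)$.\\
1. Suppose that $I\ne\emptyset$ and that $J$ contains $-1$ and a positive integer. Then the solutions are exactly the pairs
$$
(F^\WK+g,\ F^\PST-g),
$$
where $g\in R$, $g(0)=0$, and $g$ does not depend on $t_0$ or on the variables $t_{n-1},t_n$ with $n\in I$.\\
2. For all other $I$ and $J$ there is a solution with $F^c+F^o\ne F^\WK+F^\PST$.
\end{theorem}

In part 1 we get $g=0$ if $I=\mathbb Z_{\ge1}$, or if $L_{-1}e^{F^c}=0$ (see Lemma~\ref{lemma:U}). In particular, Witten's conjecture, condition~\eqref{eq:initial} and equation~\eqref{eq:burgers} are formal consequences of~\eqref{eq:open kdv} and~\eqref{eq:open virasoro}.

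\subsection{Relation to earlier work}

Other derivations of the open Virasoro equations were found in~\cite{Bur16,BT17} by means of the KdV wave function, and in~\cite{Ale15} by means of the Kontsevich--Penner model. Z.~Feng, L.~Geng and C.-Z.~Wu~\cite{FGW26} recently derived them from the string equations using additional symmetries, also for the higher order hierarchies of~\cite{BY15}. These works start from a solution of a whole integrable hierarchy. Here the hierarchy is part of the conclusion, and we are not aware of earlier results of this kind for the open equations.

We borrow several tools. Lemma~\ref{lemma:vertex}, and its use for deriving the open Virasoro equations, come from~\cite{Bur16,BT17}; the underlying idea goes back to~\cite{KS91}. The closed form and the formal solution at the beginning of Section~\ref{subsection:formal} are taken from~\cite{MS04}.

\subsection{Organization of the paper}

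In Section~\ref{section:linear} we write the equations in a linear form. Theorem~\ref{theorem:existence} is proved in Section~\ref{section:existence}. In Section~\ref{section:wave} we construct common solutions of the two systems from tau-functions. Sections~\ref{section:one} and~\ref{section:main} contain the proofs of Theorems~\ref{theorem:one} and~\ref{theorem:main}.

\section{Linear form of the equations}\label{section:linear}

\subsection{Notation}

The substitution
\begin{gather}\label{eq:rescaling}
t_n\mapsto u^{2(1-n)/3}t_n,\qquad s\mapsto u^{1/3}s
\end{gather}
turns each of the above equations into the same equation with $u=1$. So we assume that $u=1$. Put
$$
x:=t_0,\qquad \la:=\d_s,\qquad T_n:=\frac{2^n(t_n-\delta_{n,1})}{(2n+1)!!},\qquad D_n:=\frac{\d}{\d T_n},\qquad D_{-1}:=0,
$$
$$
V_m:=\sum_{i\ge0}(i+\tfrac12)T_iD_{i+m},\qquad N_m:=V_m+s\la^{m+1}+\tfrac34(m+1)\la^m.
$$
Note that $V_m=-D_{m+1}$ at $t=0$. We write $\sum'$ for the sum over $i,j\ge0$ with $i+j=m-1$. Then
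$$
\cL_m=N_m+\tfrac18{\sum}'D_iD_j+\tfrac12\delta_{m,-1}x^2+\tfrac1{16}\delta_{m,0}.
$$
Let $Q$ be the field of fractions of $R$. The derivations $D_n$ and $V_m$ extend to $Q$, and our operators act on $Q[[s]]$. For $a\in Q[\la]$ we have
\begin{gather}\label{eq:commutators}
[D_n,N_m]=[D_n,V_m]=(n+\tfrac12)D_{n+m},\qquad [N_m,a]=\Delta_ma,\quad\text{where }\Delta_m:=V_m-\la^{m+1}\d_\la.
\end{gather}
Hence the commutator with $\cL_m$ preserves the rings $R[\la][D]$ and $Q[\la][D]$ of differential operators that are polynomial in $D_0,D_1,\ldots$.

Let $\rho(a):=a\d_x-\frac12a_x$ and $\langle a,b\rangle:=ab_x-a_xb$, so that $[\rho(a),\rho(b)]=\rho(\langle a,b\rangle)$. For $F=F^c$ define
$$
r_0:=1,\qquad r_n:=\tfrac12D_{n-1}F_x,\qquad G:=\sum_{n\ge0}r_n\la^{-n},\qquad A_n:=\sum_{i=0}^nr_i\la^{n-i},
$$
$$
Y_n:=D_n-\rho(A_n),\qquad X_n:=D_n-\la D_{n-1}-\rho(r_n),\qquad H:=\d_x^2+4r_1-2\la.
$$
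We have $X_0=Y_0=0$ and $X_n=Y_n-\la Y_{n-1}$. With $\ell_m:=e^{-F}L_m(e^F)\in R$, put
$$
M_m:=e^{-F}\circ\cL_m\circ e^F=N_m+{\sum}'\left(\tfrac14(D_iF)D_j+\tfrac18D_iD_j\right)+\ell_m.
$$
For $\phi=e^{F^o}$, equations~\eqref{eq:open kdv}, \eqref{eq:open virasoro} and~\eqref{eq:burgers} become, respectively,
$$
X_n\phi=0,\qquad M_m\phi=0,\qquad H\phi=0.
$$

\subsection{Two lemmas on power series}

Put $\deg t_n=2n+1$. The homogeneous components of a series from $R$ are then polynomials. The leading part $\bar a$ of a non-zero element $a\in Q$ is the ratio of the lowest components of its numerator and denominator, and $\ord a$ is the degree of $\bar a$. We have $V_{-1}=U-\d_x$, where the derivation $U:=\sum_{i\ge0}t_{i+1}\frac{\d}{\d t_i}$ raises the degree by~$2$.

\begin{lemma}\label{lemma:U}
If $a\in Q$ and $Ua\in K$, then $a\in K$. Consequently:\\
1. If $a_x=V_{-1}a=0$, then $a\in K$. If in addition $V_0a=ca$ with $c\in K\setminus\{0\}$, then $a=0$.\\
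2. If $V_{-1}a=-1$, then $a_x\ne0$.
\end{lemma}
\begin{proof}
Let $a\ne0$. Suppose that $\bar a\notin K$, and let $t_N$ be the last variable on which $\bar a$ depends. Then $U\bar a$ depends on $t_{N+1}$ and is the leading part of $Ua$, which contradicts $Ua\in K$. So $\bar a\in K$. The same argument applies to $a-\bar a$, which has positive order and must therefore vanish.
\end{proof}

\begin{lemma}\label{lemma:specialization}
If several series from $R[[s]]$ are linearly dependent over $Q$, then their restrictions to $t=0$ are linearly dependent over $K$.
\end{lemma}
\begin{proof}
Take a relation with coefficients in $R$. Choose a monomial of the lowest degree that occurs in these coefficients, and extract its coefficient from the relation.
\end{proof}

\section{Proof of Theorem~\ref{theorem:existence}}\label{section:existence}

Since $D_{n-1}r_m=D_{m-1}r_n$, we have
$$
[X_n,X_m]=-\rho(e_{n,m}),\qquad e_{n,m}:=D_nr_m-D_mr_n-\langle r_n,r_m\rangle\in R.
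$$
Equation~\eqref{eq:universal} says that $e_{n,m}=0$. A solution of the open KdV equations satisfies $\rho(e_{n,m})\phi=0$, that is, $2e_{n,m}F^o_x=\d_xe_{n,m}$. Differentiating by $s$, we see that (a) implies (c).

Assume (c). Then the operators $Y_n$ commute. Starting from the initial value, extend $\phi$ successively to the variables $t_1,t_2,\ldots$ by solving $Y_n\phi=0$ on $\{t_{>n}=0\}$. For $i<n$ the series $Y_i\phi$ solves the same equation and vanishes at $t_n=0$, so it is zero. This proves (b). Clearly (b) implies (a). \qed

\medskip

The commutativity of the $Y_n$ is the first of the following equations. The second is obtained from it by multiplying by $\la^{-m}$ and letting $m\to\infty$:
\begin{gather}\label{eq:G flow}
D_nA_m-D_mA_n=\langle A_n,A_m\rangle,\qquad D_nG=\langle A_n,G\rangle.
\end{gather}
This is the form in which the universal hierarchy appears in~\cite{MS04}.

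\section{Wave functions and common solutions}\label{section:wave}

\subsection{Oscillating series}

Let $\LL:=Q((\la^{-1}))$ and let $k$ be a new variable. An element of $\LL[k]$ is called \emph{constant} if all its coefficients lie in $K$. Extend $\Delta_m$ to a derivation of $\LL[k]$ by $\Delta_mk:=-\frac12\la^mk$. Given $\chi\in\LL[k]$, let our operators act on the free module $\LL[k]\psi$ by
\begin{align*}
D_n(a\psi)&:=(D_na+\omega_na)\psi,\qquad\omega_n:=k\la^n+D_n\chi,\\
N_m(a\psi)&:=(\Delta_ma)\psi+\left(\Delta_m\chi-\frac m4\la^m-\delta_{m,-1}\frac{kx}{2\la}\right)a\psi.
\end{align*}
One may think that $\psi=\la^{-1/4}\exp(k\sum T_n\la^n+\chi)$, that $s=-\d_\la$, and that $k$ is proportional to~$\la^{1/2}$. Since $\Delta_m(k\la^n)=-(n+\frac12)k\la^{n+m}$, the relations~\eqref{eq:commutators} for $N_m$ hold in this module. So the commutator of $M_m$ with an element of $Q[\la][D]$ is given by the same formula as on $Q[[s]]$. For $m\ge1$ we have $M_m\psi=\nu\psi$, where
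\begin{gather}\label{eq:nu}
\nu=\Delta_m\chi-\frac m4\la^m+\ell_m+{\sum}'\left(\tfrac14(D_iF)\omega_j+\tfrac18(\omega_i\omega_j+D_iD_j\chi)\right).
\end{gather}

The derivation $\Delta_m$ preserves the ideal $(k^2-\ka\la)$ for every $\ka\in K$. In particular, the construction makes sense over $\LL[k]/(k^2-2\la)=Q((z^{-1}))$, where $k=z$ and $\la=z^2/2$. Over this field, denote by $\psi^F$ the generator that corresponds to
$$
\chi^F:=F(T-\eps)-F(T),\qquad \eps_n:=\frac{1}{(2n+1)z\la^n}.
$$

\begin{lemma}\label{lemma:vertex}
For any $F$ and $m\ge-1$ we have $M_m\psi^F=\ell_m(T-\eps)\psi^F$.
\end{lemma}
\begin{proof}
Let $\tau=e^F$ and $\Phi=\tau(T-\eps)$. Then $\tau\psi^F=\Phi\psi^0$, where $\psi^0$ corresponds to $\chi=0$. From $(n+\frac12)\eps_n=-\la\d_\la\eps_n=\frac{1}{2z\la^n}$ we get
$$
\Delta_m\Phi=(V_m\tau)(T-\eps)-\frac z4{\sum}'\la^iD_j\Phi.
$$
For $m\ge0$,
$$
\frac18{\sum}'(z\la^i+D_i)(z\la^j+D_j)\Phi=\frac m4\la^m\Phi+\frac z4{\sum}'\la^iD_j\Phi+\frac18{\sum}'D_iD_j\Phi.
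$$
For $m=-1$ we use instead $\frac{x^2}2+\frac1{4\la}-\frac{zx}{2\la}=\frac12(x-\eps_0)^2$. In both cases $\cL_m(\Phi\psi^0)=(L_m\tau)(T-\eps)\psi^0$.
\end{proof}

\subsection{Tau-functions}\label{subsection:tau}

Let $L:=\d_x^2+2F_{xx}$. The series $e^F$ is a KdV tau-function if $L\psi^F=z^2\psi^F$ and $D_n\psi^F=2^{-n}(L^{n+1/2})_+\psi^F$ for all $n$. We use two standard facts about tau-functions (see~\cite{Dic03,Bur16}). First,
\begin{gather}\label{eq:densities}
D_nF_x=P_n(r_1,\d_xr_1,\ldots),
\end{gather}
where the polynomials $P_n$ do not depend on $F$. Second, $(L^{n+1/2})_+=(L^{n-1/2})_+L+2^n\rho(r_n)$. It follows that
\begin{gather}\label{eq:tau criterion}
e^F\text{ is a KdV tau-function}\quad\Longleftrightarrow\quad H\psi^F=0\text{ and }Y_n\psi^F=0\text{ for all }n.
\end{gather}
Indeed, the second fact gives the direct implication. Conversely, the equations on the right give $D_n\psi^F=B_n\psi^F$ with $B_n\in R[\d_x]$. The asymptotics $D_n\psi^F=(2^{-n}z^{2n+1}+O(z^{-1}))\psi^F$ then forces $B_n=2^{-n}(L^{n+1/2})_+$.

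\subsection{Construction of solutions}

In this subsection $e^F$ is a KdV tau-function. Let $\cI_0\subset R[\la][D]$ be the left ideal generated by $H$ and the $Y_n$, and let $\cS\subset R[[s]]$ be the space of series annihilated by $\cI_0$.

Every operator from $R[\la][D]$ is congruent modulo $\cI_0$ to an operator $a\d_x+b$ with $a,b\in R[\la]$. Since $\omega_0=z+O(z^{-1})$, the latter annihilates $\psi^F$ only if $a=b=0$. Thus $\cI_0$ is the annihilator of $\psi^F$. For the same reason, $[Y_n,Y_m]=0$ and $[Y_n,H]\in R[\la][\d_x]H$. So if $Y_n\phi=0$ for all $n$, and $H\phi$ vanishes at $t_{\ge1}=0$, then $H\phi=0$. By Section~\ref{section:existence}, we obtain an isomorphism
$$
\cS\to K[[s]]^2,\qquad\phi\mapsto(\phi_0,\phi_1):=(\phi,\phi_x)|_{t=0}.
$$

\begin{lemma}\label{lemma:ode}
Let $m\ge-1$, $\ell_m\in K$ and $e\in K[\la]$, with $\deg(e+\ell_m)\le m$. Then the kernel of $M_m+e$ in $\cS$ has dimension $2m+3$ and contains a non-degenerate series with constant term $1$.
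\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:vertex}, $M_m\psi^F=\ell_m\psi^F$. Hence $[\cI_0,M_m]\subset\cI_0$, and $M_m+e$ preserves $\cS$. So $\phi\in\cS$ lies in the kernel if and only if $(M_m+e)\phi$ and its $x$-derivative vanish at $t=0$. After reduction modulo $\cI_0$, these two conditions read
$$
\la^{m+1}\phi_1=s\la^{m+1}\phi_0+\ldots,\qquad 2\la^{m+2}\phi_0=s\la^{m+1}\phi_1+c\la^{m+1}\phi_0+\ldots.
$$
Here $c\in K$, and the dots are $K$-linear combinations of $\la^j\phi_0$ and $\la^j\phi_1$ with $j\le m$. This is a first order linear system with polynomial coefficients for the $2m+3$ functions $\la^j\phi_0$, $j\le m+1$, and $\la^j\phi_1$, $j\le m$. This gives the dimension.

The trace of the system is $(s^2+c)/2$, so its Wronskian is proportional to $\exp(s^3/6+cs/2)$, which is not an exponential polynomial. Therefore the solutions for which both $\phi_0$ and $\phi_1$ are exponential polynomials form a proper subspace. Choose $\phi$ outside it with $\phi_0(0)=1$.

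If $a\phi=0$ with $0\ne a\in R[\la]$, then $a^2\phi_x=0$. By Lemma~\ref{lemma:specialization}, this contradicts the choice of $\phi$. If $(a\d_x+b)\phi=0$ with $a\ne0$, it now follows that $\d_x+b/a$ is a right factor of $H$ over $Q(\la)$. Then $\xi=-b/a$ satisfies $\xi_x+\xi^2=2\la-4r_1$, which is impossible by a comparison of degrees in $\la$.
\end{proof}

For $m=-1$ and $F=F^\WK$, the next proposition recovers the main theorem of~\cite{Bur15}.

\begin{proposition}\label{proposition:dimension}
Let $m\ge-1$, and let $e^F$ be a KdV tau-function with $L_ne^F=0$ for all $n\ge m$. Then the series $\phi\in\cS$ with $M_n\phi=0$ for all $n\ge m$ form a space of dimension $2m+3$.
\end{proposition}
\begin{proof}
Both on solutions of the open KdV equations and on $\psi^F$, the operator $N_{n+1}-\la N_n$ acts as
$$
\sum_{i\ge0}(i+\tfrac12)T_i\,\rho(r_{i+n+1})-\tfrac14\la^{n+1}.
$$
Hence $M_{n+1}-\la M_n$ acts on all of them as one operator $O_n\in R[\la][D]$. For $n\ge m$, Lemma~\ref{lemma:vertex} gives $O_n\psi^F=0$, so $O_n\in\cI_0$. Thus $M_n=\la^{n-m}M_m$ on $\cS$, and Lemma~\ref{lemma:ode} applies.
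\end{proof}

\section{Proof of Theorem~\ref{theorem:one}}\label{section:one}

Fix $m\ge1$ and write $M=M_m$, $\ell=\ell_m$, $r=r_1$ and $f=F_x$, so that $f_x=2r$.

\subsection{Sufficiency}\label{subsection:sufficiency}

For $F\in\cT_m(1)$ we apply Lemma~\ref{lemma:ode} with $e=0$.

Let $m=1$. Write all the equations for the parameter $u=\sqrt2$ and the closed potential $F/2$, and replace $s$ by $\sqrt2s$. We get the same open KdV equations as for $u=1$ and $F$. The roles of $H$, $M$ and $\ell$ are played by
$$
H'=2\d_x^2+4r-2\la,\qquad M'=N_1+\tfrac14f\d_x+\tfrac14\d_x^2+\ell',\qquad\ell'=\tfrac12\ell+\tfrac18r.
$$
Therefore
\begin{gather}\label{eq:exotic}
M=M'-\tfrac1{16}H'-\tfrac18\la+\ell'.
\end{gather}
If $F/2\in\cT_1(\sqrt2)$, then $\ell'\in K$. After the rescaling~\eqref{eq:rescaling}, Lemma~\ref{lemma:ode} applies to $M'-\la/8+\ell'$ and gives the required solution.

\subsection{A formal solution}\label{subsection:formal}

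Suppose now that $\phi$ is a non-degenerate solution. Then $F^o_{xs}\ne0$, so~\eqref{eq:G flow} holds. By~\eqref{eq:G flow}, the form $\sum(A_n/G)dT_n$ is closed. Choose $y\in\la^{-1}R[[\la^{-1}]]$ with $D_ny=A_n/G-\la^n$, and let $\psi$ correspond to
$$
\chi:=ky+\tfrac12\log G.
$$
Put $\gamma:=G_x/G$. Then $\omega_0=k/G+\gamma/2$ and $\omega_n=A_n\omega_0-\frac12\d_xA_n$. Hence
\begin{gather}\label{eq:psi}
Y_n(a\psi)=(D_na-A_na_x)\psi,\qquad\rho(G)\psi=k\psi,\qquad\d_x^2\psi=\left(\frac{k^2}{G^2}+\frac{\gamma^2}4+\frac{\gamma_x}2\right)\psi.
\end{gather}
Let $\nabla:=\sum_{n\ge0}\la^{-n-1}D_n$. The identity $\sum_n\la^{-n-1}(A_n-\la^nG)=G_\la$ implies that
\begin{gather}\label{eq:nabla}
\nabla y=G_\la/G,\qquad\nabla\log G=-G\gamma_\la.
\end{gather}
The element $\nu$ from~\eqref{eq:nu} is now quadratic in $k$, with leading coefficient $\frac18\sum'A_iA_j/G^2$.

\begin{lemma}\label{lemma:kappa}
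There exists $\ka\in K$ such that $\nu$ is congruent to a constant modulo $k^2-\ka\la$. If $r\in K$, then $\nu$ itself is constant, so we can take $\ka=2$.
\end{lemma}
\begin{proof}
Put $\hat D_n:=D_n-A_n\d_x$. An element $a\in\LL$ annihilated by all the $\hat D_n$ is constant. Indeed, the degree of $D_na=A_na_x$ in $\la$ is bounded as $n\to\infty$, so $a_x=0$, and then all the $D_na$ vanish.

Let $\cI\subset Q[\la][D]$ be the annihilator of $\phi$. It contains the $Y_n$, and $[\cI,M]\subset\cI$. Define $\fa\subset\LL[k]$ by requiring that $\fa\psi$ be the $\LL$-span of $\cI\psi$. The space $\fa\psi$ is stable under all the $D_n$.

Modulo the $Y_n$, every element of $\cI$ reduces to an element of $\cI\cap Q[\la][\d_x]$. The map $O\mapsto O\psi/\psi$ is an isomorphism $\LL[\d_x]\to\LL[k]$ of vector spaces that takes the order to the degree in $k$. So either $\fa=0$, and we put $h=0$, or the degrees of the non-zero elements of $\fa$ are exactly the integers $\ge d$ for some $d$. In the second case $d\ge2$ by non-degeneracy, and we let $h\in\fa$ be monic of degree~$d$. By~\eqref{eq:psi}, $\hat D_nh\in\fa$, and this element has degree less than $d$. Hence $h$ is constant. Since $\rho(G)^j(h\psi)=k^jh\psi$, we conclude that $\fa$ is the ideal $(h)$.

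For $O\in\cI$ we have
\begin{gather}\label{eq:bracket}
O(\nu\psi)-M(O\psi)=[O,M]\psi\in\fa\psi.
\end{gather}
Taking $O=Y_n$, we get $\hat D_n\nu\in(h)$. So the remainder of $\nu$ modulo $h$ is constant. If $h=0$ or $d\ge3$, then $\nu$ is constant and we are done.

Let $d=2$. We now know that $O(\nu\psi)\in\fa\psi$ for all $O\in\cI$, so~\eqref{eq:bracket} gives $M(\cI\psi)\subset\fa\psi$. The commutator of $M$ with an element of $\LL$ is a differential operator with coefficients in $\LL$. Hence $M$ preserves $\fa\psi$. Since $M(h\psi)=(\Delta_mh+h\nu)\psi$, we see that $h$ divides
$$
\Delta_mh=-\la^m\left(\la\d_\la+\tfrac12k\d_k\right)h.
$$
Thus $(\la\d_\la+\frac12k\d_k)h=h$. Only integer powers of $\la$ occur in $h$, so $h=k^2-\ka\la$.

Finally, let $r\in K$. Then $\d_xr_n=D_{n-1}r=0$, and $G$ is constant by~\eqref{eq:G flow}. So the leading coefficient of $\nu$ is constant, and therefore $\nu$ is constant.
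\end{proof}

Write the remainder of $\nu$ modulo $k^2-\ka\la$ as $\nu_0+k\nu_1$, where $\nu_0,\nu_1\in\LL$. By~\eqref{eq:nu} and~\eqref{eq:nabla},
\begin{align}
\nu_0&=-\frac{\la^{m+1}G_\la}{2G}-\frac m4\la^m+\ell+\frac{\ka\la}8{\sum}'(\la^i+D_iy)(\la^j+D_jy)+O(\la^{-1})\notag\\
&=\frac{\ka-2}{8}\left(m\la^m+\frac{2\la^{m+1}G_\la}{G}\right)+\ell+O(\la^{-1}).\label{eq:nu0}
\end{align}
The coefficient of $\la^{m-1}$ gives
\begin{gather}\label{eq:kappa}
\tfrac14(\ka-2)r-\delta_{m,1}\ell\in K.
\end{gather}
Hence for $m\ge2$ we can always take $\ka=2$.

\subsection{The case $\ka=2$}

\begin{lemma}\label{lemma:kdv}
Suppose that~\eqref{eq:G flow} holds and that $\nu$ is constant modulo $k^2-2\la$. Then $F\in\cT_m(1)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:nu0}, $\ell\in K$. Put $k=z$. The series $\chi$ and $\chi^F$ lie in $z^{-1}R[[z^{-1}]]$. Expression~\eqref{eq:nu} is constant for both of them, by the assumption and by Lemma~\ref{lemma:vertex}.

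We claim that $\chi-\chi^F$ is constant. Otherwise, after adding a constant series to $\chi$, we have $\chi-\chi^F=az^{-N}+O(z^{-N-1})$ with $N\ge1$ and $a\notin K$. Since $m\ge1$, the difference of the two expressions~\eqref{eq:nu} then has the non-constant leading term $\frac N2a\la^mz^{-N}$, a contradiction.

Thus $\psi^F$ satisfies~\eqref{eq:psi}. That is, $Y_n\psi^F=0$ and $\d_x^2\psi^F=W\psi^F$, where
$$
W=\frac{2\la}{G^2}+\frac{\gamma^2}4+\frac{\gamma_x}2=2\la-4r+O(\la^{-1}).
$$
By its definition, $\chi^F$ satisfies $2z\d_\la\chi^F=\nabla(\chi^F+F)$, where $\d_\la=z^{-1}\d_z$. Differentiate this by $x$, substitute $\chi^F_x=z(G^{-1}-1)+\gamma/2$, and take the part that is even in $z$. Using~\eqref{eq:nabla} and $\nabla F_x=2(G-1)$, we obtain
$$
\frac2G-2-\frac{4\la G_\la}{G^2}=-\frac G2(\gamma\gamma_\la+\gamma_{\la x})+2G-2.
$$
This says that $\d_\la W=2$. Hence $W=2\la-4r$ and $H\psi^F=0$. It remains to apply~\eqref{eq:tau criterion}.
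\end{proof}

\subsection{The case $m=1$}\label{subsection:m=1}

Let $m=1$ and $r\notin K$. Then $\nu=\nu_0+k\nu_1+(k^2-\ka\la)/(8G^2)$. By~\eqref{eq:G flow} and~\eqref{eq:psi},
\begin{gather}\label{eq:Y M}
[Y_n,M]\psi=(\hat D_n\nu)\psi=\frac{\d_xA_n}{4}(\d_x^2-W_\ka)\psi,\qquad W_\ka:=\frac{\ka\la}{G^2}+\frac{\gamma^2}4+\frac{\gamma_x}2.
\end{gather}
So the operator $\frac14(\d_xA_n)(\d_x^2-W_\ka)$ is the reduction of $[Y_n,M]$ modulo the $Y_i$. In particular, it is polynomial in $\la$ and annihilates $\phi$. Take the least $n$ for which $\d_xr_n=D_{n-1}r$ is non-zero. Then $\d_xA_n=\d_xr_n$, and we find that $W_\ka$ is a polynomial:
\begin{gather}\label{eq:W}
W_\ka=\ka(\la-2r),\qquad\ka(3r^2-2r_2)+\tfrac12r_{xx}=0.
\end{gather}
The second equation is the coefficient of $\la^{-1}$ in the first.

Next, $\nu_1=V_1y-\la^2y_\la-\frac12\la y+f/(4G)$ is constant. Write $y=\sum y_j\la^{-j}$, so that $\d_xy_1=-r$, $D_1y_1=-r_2$ and $\d_xy_2=r^2-r_2$. The coefficient of $\la^{-1}$ in $\nu_1$ is $V_1y_1+\frac32y_2-\frac14fr$. Differentiating it by $x$, we get
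\begin{gather}\label{eq:V1r}
V_1r+\tfrac14fr_x=r^2-2r_2.
\end{gather}
Since $\ell=V_1F+\frac18(f^2+f_x)$, it follows that
$$
\ell_{xx}=2V_1r+2r_2+r^2+\tfrac12fr_x+\tfrac14r_{xx}=3r^2-2r_2+\tfrac14r_{xx}.
$$
Together with~\eqref{eq:kappa}, this gives $3r^2-2r_2=\frac14(\ka-3)r_{xx}$. Substituting in~\eqref{eq:W}, we arrive at
$$
(\ka-1)(\ka-2)r_{xx}=0.
$$

Suppose that $r_{xx}=0$. Then $r_2=\frac32r^2$ and $D_1r=\d_xr_2=3rr_x$. Applying $\d_x^2$ to~\eqref{eq:V1r}, we get $\frac{15}2r_x^2=0$. So $r_x=0$ and $V_1r=-2r^2$. Now~\eqref{eq:commutators} shows by induction that $D_nr=0$ for all $n$, contrary to the assumption $r\notin K$.

Thus $\ka\in\{1,2\}$, and the case $\ka=2$ has been treated. Let $\ka=1$. By~\eqref{eq:kappa} we have $\ell'\in K$, and by~\eqref{eq:W} we have $H'\psi\equiv0$ modulo $k^2-\la$. By~\eqref{eq:exotic}, $M'\psi/\psi$ is constant modulo $k^2-\la$. Apply the rescaling~\eqref{eq:rescaling} with $u=\sqrt2$, under which $\la\mapsto u^{2/3}\la$ and $k\mapsto u^{-2/3}k$. It turns the relation $k^2=\la$ into $k^2=2\la$. So Lemma~\ref{lemma:kdv} gives $F/2\in\cT_1(\sqrt2)$. Part 1 is proved.

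\subsection{Proof of part 2}

Assume~\eqref{eq:initial}. At $t_{\ge1}=0$ the ratio $\la^j\d_x^i\phi/\phi$ is a polynomial in~$s$ with leading term $2^{-j}s^{2j+i}$. By Lemma~\ref{lemma:specialization}, $\phi$ is non-degenerate. At $t_{\ge1}=0$ we also have $V_m=\frac x2D_m-D_{m+1}$ and $s\la^{m+1}\phi=\la^{m+1}\phi_x-(m+1)\la^m\phi$. Using $D_n\phi=\rho(A_n)\phi$, we find that on this locus
$$
M\phi=\left(\frac x2-r\right)\la^m\phi_x+(\text{a polynomial in $s$ of degree}\le2m)\cdot\phi.
$$
Hence $r|_{t_{\ge1}=0}=x/2$. If $m=1$, then Section~\ref{subsection:m=1} gives $\phi_{xx}=\ka(\la-2r)\phi$, and at $t=0$ this forces $\ka=2$. So $e^F$ is a KdV tau-function for every $m\ge1$. By~\eqref{eq:densities}, the series $r_n$ are determined by $r|_{t_{\ge1}=0}$, and thus they are the same as for $F^\WK$. Therefore $F^o=F^\PST$.

Let $g=F-F^\WK$. The difference of the operators $M$ for $F$ and for $F^\WK$ is $\frac14\sum'(D_ig)D_j+\ell$, and it annihilates $\phi$. Non-degeneracy gives $\sum'(D_ig)A_j=0$. Hence $D_ig=0$ for $i<m$, and then $0=\ell=V_mg$. By~\eqref{eq:commutators}, $D_ig=0$ implies $D_{i+m}g=0$. So $g=0$. \qed

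\section{Proof of Theorem~\ref{theorem:main}}\label{section:main}

Put $Z^\PST:=\exp(F^\WK+F^\PST)$. In terms of $Z=\exp(F+F^o)$, the $n$-th open KdV equation is
\begin{gather}\label{eq:kdv for Z}
\left(D_n-\la D_{n-1}-r_n\d_x+(D_{n-1}F)\la-D_nF+r_nF_x+\tfrac12\d_xr_n\right)Z=0.
\end{gather}
We prove a stronger statement, in which the coefficients need not come from a potential.

\begin{proposition}\label{proposition:rigidity}
Let $Z\in R[[s]]$ have constant term $1$ and be annihilated by $\cL_{-1}$, $\cL_0$ and $\cL_1$. Suppose that
$$
(D_n-\la D_{n-1}-r\d_x+f\la+c)Z=0
$$
for some $n\ge1$ and some $r,f,c\in R$. Then $Z=Z^\PST$.
\end{proposition}

The proof occupies Sections~\ref{subsection:origin}--\ref{subsection:identification}. We first describe $Z|_{t=0}$. Then we show that the minimal differential equation for $Z$ in $x$ has order two, and we compute it. The compatibility conditions for this equation determine $r$, $f$ and $c$.

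\subsection{Restriction to the origin}\label{subsection:origin}

For $n\ge2$, the commutator of the operator from the proposition with $\cL_{-1}$ is $n-\frac12$ times an operator of the same form with $n-1$ in place of $n$. So we may assume that $Z$ is annihilated by
$$
X:=D_1-A\d_x+C,\qquad A:=\la+r,\qquad C:=f\la+c.
$$
Put $\Theta:=\Delta_1+\frac18\d_x^2$, so that $[\cL_1,a]=\Theta a+\frac14a_x\d_x$ for $a\in Q[\la]$. The series $Z$ is also annihilated by
$$
\widetilde X:=[X,\cL_1]+\tfrac12AX=\tfrac32D_2+\tfrac14r_x\d_x^2-B\d_x+E,
$$
where, up to terms that do not depend on $\la$,
\begin{align*}
B&=\tfrac12A^2-\Theta A+\tfrac14C_x=\tfrac32\la^2+(r+\tfrac14f_x)\la+\ldots,\\
E&=\tfrac12AC-\Theta C=\tfrac32f\la^2+E_1\la+\ldots,\qquad E_1:=\tfrac12(rf+c)-V_1f-\tfrac18f_{xx}.
\end{align*}

Write $Z|_{t=0}=e^{q(s)}$. From $\cL_{-1}Z=0$ we get $Z|_{t_{\ge1}=0}=e^{q+xs+x^3/6}$. From $\cL_0Z=0$ we get $D_1Z=(\frac x2\d_x+s\la+\frac{13}{16})Z$ at $t_{\ge1}=0$. So $XZ=0$ gives
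\begin{gather}\label{eq:first}
\left(\frac x2-r\right)\left(s+\frac{x^2}2\right)+\left(f-\frac{x^2}2\right)(q'+x)+c-\frac3{16}=0\qquad\text{at }t_{\ge1}=0.
\end{gather}
Similarly, $D_2Z=(\frac18s^2+s\la^2+\frac32\la)Z$ at $t=0$. So $\widetilde XZ=0$ gives, at $t=0$,
\begin{gather}\label{eq:second}
\left(\frac3{16}+\frac{r_x}4\right)s^2-\left(r+\frac{f_x}4\right)sq'+\frac32f\left((q')^2+q''\right)+\left(E_1-\frac34\right)q'\in K+Ks.
\end{gather}

If $q''=0$, then~\eqref{eq:first} implies that $r_x(0)=\frac12$, and the coefficient of $s^2$ in~\eqref{eq:second} is $\frac5{16}$. This is a contradiction. If $q'''\ne0$, then $1,s,q'$ are linearly independent, and we obtain
\begin{gather}
r=\frac x2,\qquad f=\frac{x^2}2,\qquad c=\frac3{16}\qquad\text{at }t_{\ge1}=0,\label{eq:locus}\\
\tfrac5{16}s^2+\left(E_1(0)-\tfrac34\right)q'\in K+Ks.\label{eq:cubic}
\end{gather}
We conclude that $q$ is a polynomial of degree $2$ or $3$. For non-zero $a\in K[\la]$ and $P\in K[s]$ we thus have
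\begin{gather}\label{eq:degree}
a(\la)(Pe^q)=\widetilde Pe^q,\qquad\deg\widetilde P=\deg P+(\deg q-1)\deg a.
\end{gather}
By Lemma~\ref{lemma:specialization}, no non-zero element of $Q[\la]$ annihilates $Z$.

\subsection{There is no equation of order one}

Let $\cI$ be the set of operators $O\in Q(\la)[D]$ such that, for some non-zero $\alpha\in R[\la]$, the operator $\alpha O$ lies in $R[\la][D]$ and annihilates $Z$. It is a left ideal, because $\alpha^2D_n\circ O=(\alpha D_n-D_n(\alpha))\circ\alpha O$. It is stable under the commutators with $\cL_{-1},\cL_0,\cL_1$, and $\cI\cap Q(\la)=0$. We identify a rational function of $\la$ with its expansion at $\la=\infty$.

\begin{lemma}\label{lemma:origin}
Let $d\in\{1,2\}$ and $\d_x^d+\sum_{j<d}o_j\d_x^j\in\cI$, where $o_j\in R((\la^{-1}))$ and $\deg_\la o_j<d-j$. Then $d=2$ and $\deg q=3$.
\end{lemma}
\begin{proof}
Take $\alpha$ as in the definition of $\cI$. Choose a monomial in $t$ of the lowest degree that occurs in $\alpha$, and let $a\in K[\la]\setminus\{0\}$ be its coefficient. Extracting the coefficient of this monomial from the equation for $Z$, we get
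$$
a(\la)(s^de^q)+\sum_{j<d}a_j(\la)(s^je^q)=0,\qquad a_j=a\cdot o_j|_{t=0}\in K[\la].
$$
If $d=1$ or $\deg q=2$, then by~\eqref{eq:degree} the first term has a higher degree than the others.
\end{proof}

Suppose that $\d_x-p\in\cI$ for some $p\in Q(\la)$. The commutators of this operator with $X$, $\cL_{-1}$, $\cL_0$ and $\cL_1$ reduce, modulo $X$ and $\d_x-p$, to elements of $\cI\cap Q(\la)=0$. This gives
$$
D_1p=(Ap-C)_x,\qquad\Delta_{-1}p=-x,\qquad\Delta_0p=-\tfrac12p,\qquad\Theta p=-\tfrac12(Ap-C)-\tfrac14pp_x.
$$
If $p$ has leading term $a\la^d$ with $d\ge1$, the first three equations give $a_x=V_{-1}a=0$ and $V_0a=(d-\frac12)a$. This contradicts Lemma~\ref{lemma:U}. So $p=\sum_{j\ge0}p_j\la^{-j}$. The coefficient of $\la^{1-j}$ in the last equation expresses $(j+\frac12)p_j$ as a polynomial in $r,f,c$, the $p_i$ with $i<j$, and their derivatives. Hence all the $p_j$ lie in $R$, which contradicts Lemma~\ref{lemma:origin}.

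Thus $\cI$ contains no non-zero operator $a\d_x+b$ with $a,b\in Q(\la)$. Applying this to $[X,\cL_{-1}]$ and to $[X,\cL_0]-\frac32X$, we obtain
\begin{gather}\label{eq:weights}
V_{-1}r=-\tfrac12,\qquad V_{-1}f=-x,\qquad V_0r=-r,\qquad V_0f=-\tfrac12f.
\end{gather}
In particular, $r_x=\frac12+Ur$ and $\d_x^jr=U^jr$ for $j\ge2$. So for $j\ge0$ the linear part of $\d_x^jr$ is $\frac12t_j$ plus terms with $t_i$, $i>j$. Therefore
\begin{gather}\label{eq:jets}
r,r_x,r_{xx},\ldots\text{ are algebraically independent over }K.
\end{gather}

\subsection{The equation of order two}

The operator $[X,\widetilde X]$ lies in $R[\la][\d_x]$, has order two and annihilates $Z$. Its leading coefficient is $\frac14(D_1r_x-Ar_{xx}+2r_x^2)$. By~\eqref{eq:jets}, this coefficient has degree exactly one in $\la$. Let $\mu\in Q$ be its root. Dividing by it, we get an operator
$$
\Lambda=\d_x^2+b\d_x+v\in\cI
$$
such that $(\la-\mu)\Lambda$ is polynomial in $\la$ and annihilates $Z$.

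The commutators of $\Lambda$ with $X$, $\cL_{-1}$, $\cL_0$ and $\cL_1$ reduce, modulo $X$ and $\Lambda$, to operators of order at most one in $\d_x$, which must vanish. This gives the following equations:
\begin{align}
D_1b&=(Ab)_x-r_{xx}+2C_x,& D_1v&=Av_x+2r_xv+C_{xx}+bC_x,\label{eq:bv flow}\\
\Delta_{-1}b&=2x,&\Delta_{-1}v&=1+xb,\label{eq:bv string}\\
\Delta_0b&=-\tfrac12b,&\Delta_0v&=-v,\label{eq:bv weight}\\
\Theta b&=r_x-C-\tfrac12Ab+\tfrac14(bb_x-v_x),&\Theta v&=(\tfrac14b_x-A)v-C_x-\tfrac12bC.\label{eq:bv one}
\end{align}

Suppose that $b$ or $v$ has leading term $a\la^d$ with $d\ge1$; we treat $b$ first and then $v$. Equations~\eqref{eq:bv flow} and~\eqref{eq:bv string} give $a_x=V_{-1}a=0$, so $a\in K$. By~\eqref{eq:bv weight}, this is impossible for $b$, and for $v$ it forces $d=1$. Hence
$$
b=\sum_{j\ge0}b_j\la^{-j},\qquad v=-\ka\la+\sum_{j\ge0}v_j\la^{-j},\qquad\ka\in K.
$$
The coefficients of $\la^{1-j}$ in~\eqref{eq:bv one} express $(j+\frac12)b_j$ and $(j+1)v_j$ as polynomials in $r,f,c$, the preceding members of the sequence $b_0,v_0,b_1,v_1,\ldots$, and their derivatives. So all the $b_j$ and $v_j$ lie in $R$. For $j=0$ we get
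\begin{gather}\label{eq:b0v0}
b_0=-2f,\qquad v_0=\ka(r+\tfrac12f_x)+f^2-f_x.
\end{gather}
By Lemma~\ref{lemma:origin}, $\deg q=3$. Thus~\eqref{eq:locus} and~\eqref{eq:cubic} hold.

\begin{lemma}
We have $\Lambda=\d_x^2+b_0\d_x+v_0-\ka\la$, $\ka=2$ and $q=s^3/6$.
\end{lemma}
\begin{proof}
The functions $b$ and $v$ have at most a simple pole at $\mu$, with residues $b_1$ and $v_1$, and no other finite poles. Suppose that $(b_1,v_1)\ne(0,0)$. The double poles in~\eqref{eq:bv string} give $V_{-1}\mu=-1$, so $\mu_x\ne0$ by Lemma~\ref{lemma:U}. The triple poles in~\eqref{eq:bv one} give
$$
b_1\mu_x(\mu_x-b_1)=v_1\mu_x(\mu_x-b_1)=0.
$$
Hence $b_1=\mu_x=1+U\mu$. Since $b_1\mu^j=b_{j+1}\in R$ for all $j\ge0$, we have $\ord\mu\ge0$. So $b_1(0)=1$ and $\mu=b_2/b_1\in R$. Now set $t=0$ in the equation $(\la-\mu)\Lambda Z=0$. By~\eqref{eq:locus} and~\eqref{eq:b0v0}, $b_0(0)=v_0(0)=0$, and we get
$$
(\la-\mu(0))\left((s^2-\ka q')e^q\right)+(s+v_1(0))e^q=0.
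$$
By~\eqref{eq:degree}, the first term is either zero or $e^q$ times a polynomial of degree at least $2$. This is a contradiction.

So $\Lambda$ has the stated form, and $\Lambda Z\in R[[s]]$ is annihilated by $\la-\mu$. Lemma~\ref{lemma:specialization} and~\eqref{eq:degree} give $\Lambda Z|_{t=0}=0$, that is, $\ka q'=s^2$. The coefficient of $\la^0$ in the first equation of~\eqref{eq:bv one} is
\begin{gather}\label{eq:c}
c=2V_1f+\tfrac14f_{xx}+r_x+rf+ff_x-\tfrac14\d_xv_0.
\end{gather}
By~\eqref{eq:locus}, at $t=0$ it gives $(V_1f)(0)=\frac\ka8-\frac{13}{32}$. Therefore $E_1(0)-\frac34=-\frac{\ka+3}8$. Now~\eqref{eq:cubic} and $\ka q'=s^2$ imply that $5\ka=2(\ka+3)$. So $\ka=2$ and $q=s^3/6$.
\end{proof}

\subsection{Determination of the coefficients}\label{subsection:identification}

The coefficient of $\la$ in the second equation of~\eqref{eq:bv flow} gives $f_{xx}=2r_x$. By~\eqref{eq:weights} and Lemma~\ref{lemma:U}, $f_x=2r$. Hence $v_0=f^2+2r$, and~\eqref{eq:c} becomes
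\begin{gather}\label{eq:c final}
c=2V_1f+2rf+r_x.
\end{gather}
The coefficient of $\la^0$ in the first equation of~\eqref{eq:bv flow} is
\begin{gather}\label{eq:cx}
c_x=-D_1f+(rf)_x+\tfrac12r_{xx}.
\end{gather}
Substituting it in the coefficient of $\la^0$ in the second equation, we get the KdV equation $D_1r=3rr_x+\frac18r_{xxx}$. We integrate this using Lemma~\ref{lemma:U}, and then compare~\eqref{eq:c final} with~\eqref{eq:cx}. The result is
\begin{gather}\label{eq:closed system}
D_1f=3r^2+\tfrac14r_{xx},\qquad\widetilde Vr=-2r^2-\tfrac14r_{xx},\qquad\text{where }\widetilde V:=V_1+\tfrac14f\d_x.
\end{gather}

The series $Z^\PST$ satisfies the assumptions of the proposition with $n=1$ and $f=F^\WK_x$. So everything proved so far holds for it too. By~\eqref{eq:jets}, a polynomial relation between $r,r_x,\ldots$ that holds for $F^\WK$ holds identically.

We claim that $D_nf=P_n(r,r_x,\ldots)$, with $P_n$ from~\eqref{eq:densities}. This is true for $n=0,1$. Suppose that it is true for some $n\ge1$. We have
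$$
[\d_x,\widetilde V]=\tfrac12D_1+\tfrac12r\d_x,\qquad[D_n,\widetilde V]=(n+\tfrac12)D_{n+1}+\tfrac14(D_nf)\d_x.
$$
By the first relation and~\eqref{eq:closed system}, $\widetilde V$ acts on polynomials in $r,r_x,\ldots$ by the same formulas as for $F^\WK$. The same holds for $V_{-1}$ and $V_0$ by~\eqref{eq:weights}, for $D_n$ by the induction assumption, and then for $D_{n+1}$ by the second relation. Comparing with $F^\WK$, we see that $a:=D_{n+1}f-P_{n+1}$ satisfies
$$
a_x=0,\qquad V_{-1}a=-(n+\tfrac32)(D_nf-P_n)=0,\qquad V_0a=-(n+2)a.
$$
By Lemma~\ref{lemma:U}, $a=0$, which proves the claim.

The claim and~\eqref{eq:locus} determine $f$, so $f=F^\WK_x$. By $r=f_x/2$ and~\eqref{eq:c final}, the operator $X$ is the same as for $Z^\PST$. Hence $Z-Z^\PST$ is annihilated by $X$ and by its iterated commutators with $\cL_1$. The $(n-1)$-fold commutator is a non-zero constant times $D_n$ plus an element of $R[\la][D_0,\ldots,D_{n-1}]$. Since $q=s^3/6$, the series $Z-Z^\PST$ vanishes at $t_{\ge1}=0$. By induction on $n$, it vanishes at $t_{>n}=0$ for all $n$. Proposition~\ref{proposition:rigidity} is proved.

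\subsection{Proof of part 1}

Since $[\cL_m,\cL_{-1}]=(m+1)\cL_{m-1}$, the series $Z=\exp(F^c+F^o)$ is annihilated by $\cL_{-1}$, $\cL_0$ and $\cL_1$. By~\eqref{eq:kdv for Z} and Proposition~\ref{proposition:rigidity}, $Z=Z^\PST$.

Let $g=F^c-F^\WK$ and $n\in I$. Subtract the equations~\eqref{eq:kdv for Z} for $F^c$ and for $F^\WK$. The series $Z$, $\la Z$ and $Z_x$ are linearly independent over $R$, so
$$
D_{n-1}g=0,\qquad D_ng=r_ng_x,
$$
where $r_n$ is the same for both potentials. Applying $D_{n-1}$ to the second equation gives $(D_{n-1}^2F^\WK_x)g_x=0$. The first factor is non-zero, because the genus zero intersection number $\langle\tau_0^{2n-1}\tau_{n-1}^2\rangle_0$ is positive. So $g_x=D_ng=0$. Conversely, adding such a series $g$ to $F$ does not change~\eqref{eq:kdv for Z}. Part 1 is proved.

\subsection{Proof of part 2}

There are three cases to consider.

\emph{Case $-1\notin J$.} Take $F^c=F^\WK$. Proposition~\ref{proposition:dimension} with $m=0$ gives a three-dimensional space of solutions $\phi$. It contains $\exp(F^\PST)$, and hence also other series with constant term $1$.

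\emph{Case $J\subset\{-1,0\}$.} Take $F^c=F^\WK$ again. Consider the operators $[X_n,M_{-1}]-(n-\frac12)X_{n-1}$ and the operator $O_{-1}$ from the proof of Proposition~\ref{proposition:dimension}. They have the form $a\d_x+b$ with $a,b\in R[\la]$ and annihilate $\psi^F$, so they are zero. Thus $M_{-1}$ preserves the space of solutions of the open KdV equations, and $M_0=\la M_{-1}$ on this space. Let $\phi$ be the solution with $\phi|_{t_{\ge1}=0}=e^{xs}$. Then $M_{-1}\phi$ vanishes at $t_{\ge1}=0$, so $M_{-1}\phi=M_0\phi=0$.

\emph{Case $I=\emptyset$.} We construct a series $Z$ with $Z|_{t=0}=1$ that is annihilated by all the $\cL_m$ (cf.~\cite{Ke14}). Put $\deg s=2$. Then $\cL_m+D_{m+1}$ is homogeneous of degree $-2m$. Start with $Z=1$ and $d=1$. Suppose that, for every $m$, the series $\cL_mZ$ has no components of degree less than $d-2m-3$, and let $\eta_m$ be its component of degree $d-2m-3$. The commutation relations give $D_{m+1}\eta_n=D_{n+1}\eta_m$. So there is a homogeneous polynomial $P$ of degree $d$ with $P|_{t=0}=0$ and $D_{m+1}P=\eta_m$ for all $m$. Replacing $Z$ by $Z+P$ increases $d$ by one. In the limit we obtain $Z$, and we take $F^c=0$ and $F^o=\log Z$.

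Theorem~\ref{theorem:main} is proved. \qed

\begin{thebibliography}{FGW26}

\bibitem[Ale15]{Ale15} A. Alexandrov, \emph{Open intersection numbers, Kontsevich--Penner model and cut-and-join operators}, J. High Energy Phys. 2015, no. 8, 028.

\bibitem[BY15]{BY15} M. Bertola, D. Yang, \emph{The partition function of the extended $r$-reduced Kadomtsev--Petviashvili hierarchy}, J. Phys. A 48 (2015), 195205.

\bibitem[Bur15]{Bur15} A. Buryak, \emph{Equivalence of the open KdV and the open Virasoro equations for the moduli space of Riemann surfaces with boundary}, Lett. Math. Phys. 105 (2015), 1427--1448.

\bibitem[Bur16]{Bur16} A. Buryak, \emph{Open intersection numbers and the wave function of the KdV hierarchy}, Mosc. Math. J. 16 (2016), 27--44.

\bibitem[BT17]{BT17} A. Buryak, R. J. Tessler, \emph{Matrix models and a proof of the open analog of Witten's conjecture}, Comm. Math. Phys. 353 (2017), 1299--1328.

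\bibitem[Dic03]{Dic03} L. A. Dickey, \emph{Soliton equations and Hamiltonian systems}, second edition, World Scientific, 2003.

\bibitem[DVV91]{DVV91} R. Dijkgraaf, H. Verlinde, E. Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nuclear Phys. B 348 (1991), 435--456.

\bibitem[FGW26]{FGW26} Z. Feng, L. Geng, C.-Z. Wu, \emph{Additional symmetries of the KP-mKP hierarchy and Virasoro constraints to the Burgers-KdV hierarchy}, arXiv:2603.01354.

\bibitem[KS91]{KS91} V. Kac, A. Schwarz, \emph{Geometric interpretation of the partition function of 2D gravity}, Phys. Lett. B 257 (1991), 329--334.

\bibitem[Ke14]{Ke14} H.-Z. Ke, \emph{On a conjectural solution to open KdV and Virasoro}, arXiv:1409.7470.

\bibitem[Kon92]{Kon92} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

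\bibitem[MS02]{MS02} L. Mart\'inez Alonso, A. B. Shabat, \emph{Energy-dependent potentials revisited: a universal hierarchy of hydrodynamic type}, Phys. Lett. A 300 (2002), 58--64.

\bibitem[MS04]{MS04} L. Mart\'inez Alonso, A. B. Shabat, \emph{Hydrodynamic reductions and solutions of a universal hierarchy}, Theoret. and Math. Phys. 140 (2004), 1073--1085.

\bibitem[PST14]{PST14} R. Pandharipande, J. P. Solomon, R. J. Tessler, \emph{Intersection theory on moduli of disks, open KdV and Virasoro}, arXiv:1409.2191.

\bibitem[Wit91]{Wit91} E. Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry 1 (1991), 243--310.

\end{thebibliography}

\end{document}
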